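\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\ee{\emptyset}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\PP{{\mathbb P}}
\def\Ar{{\mathcal C}}\def\V{{\mathcal V}}\def\W{{\mathcal W}}
\def\OS{{\mathcal A}}\def\FF{\overline{\mathcal F}}
\def\K{{\mathcal K}}\def\Kb{\overline{\mathcal K}}
\def\LL{{\mathcal L}}\def\J{{\mathcal J}}\def\Q{{\mathcal Q}}
\def\X{\overline X}\def\Om{\Omega}\def\Omb{\overline\Omega}
\def\dd{{\mathrm d}}\def\pp{{\mathsf p}}\def\ot{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\title[Intersection cohomology over an arbitrary arrangement]
{Quiver Sheaves and Intersection Cohomology over an Arbitrary Arrangement
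of Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khoroshkin and Varchenko calculated the cohomology of $\C^N$ with coefficients
in a quiver perverse sheaf, and deduced that the complex of flag forms
calculates intersection cohomology. They assumed that the arrangement is
central and that the maps of the quiver are close to zero. We remove both
assumptions. For every quiver of every affine arrangement we give a
finite-dimensional complex calculating the cohomology. For every local system
with constant residues, resonant or not, we show that intersection cohomology is
calculated by the quotient of the complex of flag forms by the kernel of an
explicit product of matrices. In rank one we prove that the complex of flag forms
itself always calculates intersection cohomology, for a perversity determined by
the signs of the residues. We also determine exactly when the corresponding sheaf
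is the usual intersection complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

{\bf 1}. Let $\Ar$ be a finite set of affine hyperplanes $H_j=\{f_j=0\}$ in
$X=\C^N$, with complement $U$. A flat connection
\begin{equation}\label{conn}
\dd+\sum_jA^j\,\dd\log f_j
\end{equation}
with constant matrices $A^j$ defines a local system $\LL$ on $U$. Every local
system of rank one arises in this way. Our aim is to express the intersection
cohomology $IH^\bullet(X,\LL)$ by linear algebra on the Orlik--Solomon algebra.

Khoroshkin and Varchenko \cite{KV} attach a perverse sheaf $\Q\V$ to every quiver
$\V$ of $\Ar$. A quiver is a space $V$, graded by the strata, with two
differentials $d$ and $\partial$. By \cite[Theorem 5.6]{KV}, the complex
$C_+(\V)=(V,d)$ calculates the cohomology of $\Q\V$ if $\Ar$ is central and
$d,\partial$ are close to zero. By \cite[Corollary 5.8]{KV}, the complex $\FF$ of
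flag forms of \cite{SV} calculates $IH^\bullet(X,\LL)$ if $\Ar$ is central and
the $A^j$ are close to zero. We solve both problems without these assumptions.

\medskip
{\bf 2}. Multiplying the vectors of $V$ by polynomial differential forms of
weight at most $m$, we obtain a finite-dimensional complex $\Om_{\le m}(\V)$, with
$\Om_{\le0}(\V)=C_+(\V)$. Theorem \ref{thmA} says that, for any arrangement and
any quiver, $\Om_{\le m}(\V)$ calculates the cohomology of $\Q\V$ as soon as the
operator $S=d\partial+\partial d$ has no integer eigenvalue less than $-m$. This
complex involves the equations of the hyperplanes. Section \ref{cross} shows that
this is unavoidable, even for four concurrent lines.

\medskip\noindent
{\it Example 1.1}. Let $X=\C$, $\Ar=\{z=1\}$ and $V^0=V^1=\C$, with $d=a$,
$\partial=1$. Then $S=a$, and $\Om_{\le m}(\V)$ is the complex
$\C[z]_{\le m}\to\C[z]_{\le m}\,\dd\log(z-1)$ with differential
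$\dd+a\,\dd\log(z-1)$. If $a$ is a negative integer, the flat section
$(z-1)^{-a}$ appears exactly when $m\ge-a$.

\medskip
{\bf 3}. Our main result is Theorem \ref{thmB}. After adding a large integer to
all $A^j$, which does not change $\LL$, we have
\[
IH^k(X,\LL)\simeq H^k\bigl(\FF/\FF\cap\Ker\Pi\bigr),\qquad
\Pi=B_m\cdots B_1,\qquad
B_s=(s\,{\bf f}_{j_s}+d_s\,{\bf f}_{j_s}\partial)\,{\bf z}^{-1}.
\]
Here $\partial$ is the boundary map of the Orlik--Solomon algebra, the $d_s$ are
Aomoto differentials with successively lowered residues, and ${\bf f}_j,{\bf z}$
are diagonal matrices of values of affine functions. There is no condition on
$\Ar$, on the rank, or on the monodromy. If no residue has a nonzero integer
eigenvalue, one can take $m=0$, so that $\FF$ itself gives the answer.

\medskip\noindent
{\it Example 1.2}. In Example 1.1 the operator $\Pi$ acts on $V^1$ as
$(1-a)(2-a)\cdots(m-a)$. If $a$ is a positive integer, then $\FF$ is acyclic. For
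$m\ge a$ its quotient is $\C$ in degree zero, as it must be for trivial
monodromy.

\medskip
{\bf 4}. One of the goals of \cite{KV} was to interpret the complex of flag forms
topologically. Theorem \ref{thmC} does this for all arrangements and all scalar
exponents $a_j$. The complex calculates intersection cohomology of $\PP^N$ for a
perversity which differs from the middle one by $-1$, $0$ or $1$, according to the
sign of the residue at the stratum. Theorem \ref{thmD} gives a necessary and
sufficient combinatorial condition for the corresponding sheaf to be the usual
intersection complex. The application of \cite{KV} to Lie algebra homology then
extends to tensor products and to every $\kappa\ne0$.

\medskip\noindent
{\it Example 1.3}. In Example 1.1 the sheaf on $\C$ attached to $\FF$ is the
extension of $\LL$ by zero for $a=1,2,\dots$, the constant sheaf for $a=0$, and
the full direct image for $a=-1,-2,\dots$.

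\medskip
{\bf 5}. The cohomology of $U$ is calculated by the Aomoto complex under the
non-resonance conditions of \cite{ESV,STV}. Looijenga \cite{L} interpreted the
Aomoto complex for all exponents, by mixing the two direct images on a resolution
of singularities. Belkale, Brosnan and Mukhopadhyay \cite{BBM} interpreted in the
same terms the map induced by the Shapovalov form on top cohomology. Theorem
\ref{thmC} is the counterpart of these results for the image complex, in all
degrees. Mixed extensions of a similar kind occur in \cite{Ga}.

Arinkin and Varchenko \cite{AV} identify intersection cohomology in rank one,
under a vanishing condition, with the cohomology of a local system on an open part
of a resolution. Budur and Liu \cite{BL} express it through the Milnor fiber for
central arrangements in $\C^3$ with equal monodromies. The skew-invariant part for
the discriminantal arrangements of $\mathfrak{sl}_2$ is treated in \cite{FSV}. For
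real arrangements there are descriptions of a different nature, in terms of
chambers \cite{BFS,KaS}.

Several ideas in the proofs are known. The passage to global logarithmic forms
follows \cite{ESV}. Truncation at an integer eigenvalue is the principle of the
integration algorithm of \cite{OTa}. Laplacians similar to $S$ were studied in
\cite{KRS,De}. The use of a generic flag is due to Beilinson \cite{Be}; see
\cite{CO} for arrangements. Difference equations in the exponents go back to
Aomoto \cite{A}, and it is standard that the minimal extension is generated by a
large shift of the exponents, see \cite{Gi}. The three results on quiver
$D$-modules that we take from \cite{KhS,KV} are stated in Section \ref{recall}.

\medskip
{\bf 6}. Section 2 fixes notation. Section 3 extends a quiver to the strata at
infinity. Section 4 constructs the logarithmic complex of a quiver $D$-module.
Section 5 contains the theorems and the examples. The proofs are given in
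Section 6.

\section{Arrangements}

\subsection{Strata}
Let $P=\PP^N=X\cup H_\infty$, and let $j_\infty:X\to P$ be the inclusion. The
closures of the $H_j$, together with $H_\infty$, stratify $P$. A stratum $X_\a$ is
{\it finite} if it lies in $X$, and {\it infinite} otherwise. We denote by $i_\a$
its inclusion, by $l(\a)$ its codimension and by $P_\a$ its closure in $P$. The
open stratum is $X_\ee=U$. We write $\g\ge\a$ if $P_\g\supset P_\a$, and
$\g\succ\a$ if moreover $l(\a)=l(\g)+1$. A stratum is {\it dense} if the hyperplanes
containing it form an irreducible arrangement.

For finite $\a$ put $\X_\a=P_\a\cap X$. Let $F_\a$ be the space of affine functions
vanishing on $\X_\a$, let $T_\a$ be the space of constant vector fields tangent to
$\X_\a$, and let $\Ar_\a\subset\Ar$ consist of the hyperplanes containing $\X_\a$.

\subsection{Generic coordinates}\label{generic}
Choose affine coordinates $z_1,\dots,z_N$ such that the closure in $P$ of each
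subspace
\[
Z_k=\{z_{k+1}=\dots=z_N=0\},\qquad 0\le k\le N,
\]
is transversal to all strata. Put $Z_{-1}=\emptyset$ and $z_0=1$. If $\a$ is finite
and $l(\a)=k$, then $\X_\a\cap Z_k$ is a single point $p_\a$, and $z_k(p_\a)\ne0$.

\subsection{Perversities}
Let $\pp$ be any integer-valued function on the strata $\a\ne\ee$. By
\cite[Proposition 2.1.9]{BBD}, a local system $\LL$ on $U$ has a unique extension
$IC^\pp(\LL)$ to a constructible complex on $P$ such that
\begin{equation}\label{ax}
H^i(i_\a^*IC^\pp(\LL))=0\ \text{ for }i>\pp(\a),\qquad
H^i(i_\a^!IC^\pp(\LL))=0\ \text{ for }i\le\pp(\a)+1 .
\end{equation}
It depends functorially on $\LL$. Its hypercohomology is denoted by
$I^\pp H^\bullet(P,\LL)$. For $\pp(\a)=l(\a)-1$ its restriction to $X$ is the usual
intersection complex $IC(\LL)$, and $IH^k(X,\LL)=H^k(X,IC(\LL))$.

\section{Quivers}

\subsection{Quivers of an affine arrangement}
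A {\it quiver} $\V$ consists of finite-dimensional spaces $V_\a$, for finite $\a$,
and maps $A_{\a,\g}:V_\g\to V_\a$, $A_{\g,\a}:V_\a\to V_\g$ for $\g\succ\a$. Put
$V^k=\bigoplus_{l(\a)=k}V_\a$ and $V=\bigoplus V^k$. Let $d$ be the sum of the maps
of degree $1$ and $\partial$ the sum of those of degree $-1$. One requires that
$d^2=\partial^2=0$ and that
\[
S=d\partial+\partial d
\]
have no component $V_\a\to V_{\a'}$ unless $\X_{\a'}$ is a translate of $\X_\a$.
This restates the definition of \cite[Section 3.1]{KV}. Indeed, two distinct
hyperplanes of an affine space either meet in codimension one or are parallel.

For finite $\a$, the spaces $V_\g$ with $\g\ge\a$ and the maps between them form a
quiver $\V_{\ge\a}$ of $\Ar_\a$. We denote its total space by $V_{\ge\a}$ and its
operator $S$ by $S_{\ge\a}$. The dual quiver $\tau\V$ is
$(V^*,\partial^*,-d^*)$. Its operator $S$ is $-S^*$.

\subsection{Level zero quivers}
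A {\it level zero quiver} $\W$ is a finite-dimensional space $W$ with operators
$A^j$ for which \eqref{conn} is flat. Let $\LL$ be the sheaf of flat sections. Put
$A^\infty=-\sum_jA^j$. The {\it residue} $A^\a$ at a stratum is the sum of the $A^j$
over the hyperplanes of $P$ containing $X_\a$, the hyperplane $H_\infty$ included.
If $\dim W=1$ we write $a_j,a_\a$ for $A^j,A^\a$.

Let $\OS=\bigoplus\OS_\a$ be the Orlik--Solomon algebra of $\Ar$, with generators
$e_j$. The quiver $\OS(\W)$ has spaces $\OS_\a\ot W$ and operators
\[
d=\sum_je_j\ot A^j,\qquad
\partial(e_{j_1}\cdots e_{j_k})=\sum_i(-1)^{i-1}e_{j_1}\cdots\widehat{e_{j_i}}\cdots e_{j_k},
\]
the second formula being applied to nonzero monomials. Its subquiver
$\FF=\FF(\W)$ of {\it flag forms} is given by
\begin{equation}\label{flag}
\FF_\ee=W,\qquad\FF_\a=\sum_{\g\succ\a}A_{\a,\g}\FF_\g .
\end{equation}
These are the direct image and the MacPherson extension of $\W$ in
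\cite[Section 3.6]{KV}. In rank one, $\FF$ is the image of the Shapovalov map.

If $H_j\in\Ar_\a$, then $\partial e_j+e_j\partial=1$ on $\OS(\W)_{\ge\a}$. So for
$\a\ne\ee$ the complex $(\OS(\W)_{\ge\a},\partial)$ is acyclic, and $\partial$ is
injective on $\FF_\a$.

\subsection{The cone of a quiver}
Let $m\in\Z$ and let $e$ be a formal symbol of degree one. On
$\widehat V=V\oplus eV$ put
\begin{equation}\label{cone}
\hat dv=dv-e(S+m)v,\quad \hat d(ev)=-e\,dv,\quad
\hat\partial v=\partial v,\quad \hat\partial(ev)=v-e\,\partial v .
\end{equation}
Attach $V_\a$ to the cone over $P_\a$, and $eV_\a$ to the cone over
$P_\a\cap H_\infty$. Parallel strata thus contribute to the same space.

\begin{proposition}\label{pcone}
These data form a quiver $\widehat\V_m$ of the cone over $\Ar\cup\{H_\infty\}$.
For infinite $\a$, the complex $(\widehat V_{\ge\a},\hat\partial)$ is acyclic, and
the operator $S$ of $(\widehat\V_m)_{\ge\a}$ is that of $(\widehat\V_0)_{\ge\a}$
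minus $m$.
\end{proposition}

For finite $\a$ we have $(\widehat\V_0)_{\ge\a}=\V_{\ge\a}$. For infinite $\a$ we
take this equality as the definition of $\V_{\ge\a}$, $V_{\ge\a}$ and $S_{\ge\a}$.

\begin{proposition}\label{pspec}
{\rm(i)} If $\mu\ne0$ is an eigenvalue of $S$, then $-\mu$ is an eigenvalue of
$S_{\ge\a}$ for some infinite $\a$.

{\rm(ii)} If $\V$ is a subquiver of $\OS(\W)$, then for every stratum $\a$ of $P$
each eigenvalue of $S_{\ge\a}$ is an eigenvalue of $A^\a$.
\end{proposition}

\section{Quiver $D$-modules}

\subsection{The module of a quiver}\label{recall}
The $D_X$-module $E\V$ is generated by the elements $\omega_\a\ot v$, where
$v\in V_\a$ and $\omega_\a$ is a constant top form on $\X_\a$. The relations are
\begin{align}
\xi(\omega_\a\ot v)&=\sum_{\b,\ \a\succ\b}\xi(f_\b)\;\omega_\b\ot A_{\b,\a}v,
&&\xi\in T_\a,\label{r1}\\
f(\omega_\a\ot v)&=\sum_{\g,\ \g\succ\a}\xi_\g(f)\;\omega_\g\ot A_{\g,\a}v,
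&&f\in F_\a.\label{r2}
\end{align}
Here $f_\b\in F_\b\setminus F_\a$, $\xi_\g\in T_\g\setminus T_\a$, and
$\dd f_\b\wedge\omega_\b=\omega_\a=\iota_{\xi_\g}\omega_\g$ on $\X_\a$. Let
$\K\V=\Q\V[-N]$ be the analytic de Rham complex of $E\V$, placed in degrees
$0,\dots,N$. We use the following results.
\begin{enumerate}
\item[(E1)] For each $\a$ take suitable affine coordinates $y_i$ with
$\X_\a=\{y_1=\dots=y_l=0\}$. The monomials in $\partial/\partial y_i$, $i\le l$, and
$y_i$, $i>l$, applied to bases of the spaces $\omega_\a\ot V_\a$, form a basis of
$\Gamma(X,E\V)$ \cite[Proposition 4.1]{KV}.
\item[(E2)] The complex $\Q\V$ is perverse and constructible with respect to the
strata \cite[Proposition 5.3]{KV}.
\item[(E3)] The Verdier dual of $\Q\V$ is $\Q(\tau\V)$ \cite[Corollary 5.4]{KV}.
\end{enumerate}
They hold for all affine arrangements and all quivers.

\subsection{The logarithmic complex}
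Let $\Om_X$ be the sheaf of algebraic differential forms of all degrees. Define
$\Om(\V)$ as the quotient of the graded $\Om_X$-module $\Om_X\ot V$ by the relations
\begin{equation}\label{rel}
\dd f\cdot v=0,\qquad f\cdot v=\dd f\cdot\partial v,\qquad v\in V_\a,\ f\in F_\a .
\end{equation}
Put $\nabla(\omega v)=\dd\omega\cdot v+(-1)^{\deg\omega}\omega\cdot dv$. The
submodules generated by $V^0,\dots,V^l$ form the {\it codimension filtration} of
$\Om(\V)$.

\begin{proposition}\label{plog}
{\rm(i)} For this filtration,
$\gr_l\Om(\V)=\bigoplus_{l(\a)=l}\Om_{\X_\a}\ot V_\a$.

{\rm(ii)} The operator $\nabla$ is a well defined differential on $\Om(\V)$, and
$\Om(\V)^{an}$ is naturally quasi-isomorphic to $\K\V$.
\end{proposition}

On $U$ we have $v=\dd\log f_j\cdot\partial v$ for $v\in V_j$. So for $\V=\OS(\W)$
and for $\V=\FF(\W)$, the complex $\Om(\V)|_U$ is the de Rham complex of
\eqref{conn}.

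The {\it weight} of a monomial $z^I\dd z_J$ is $|I|+|J|$. For $m\ge0$ let
$\Om_{\le m}(\V)\subset\Gamma(X,\Om(\V))$ be the subcomplex spanned by the products
$\omega v$ with $\omega$ of weight at most $m$.

\subsection{Extension to the projective space}
For $m\ge0$ consider the subcomplex
\[
\Omb_m(\V)=\Om_P(\log H_\infty)(mH_\infty)\cdot V\ \subset\ j_{\infty*}\Om(\V),
\]
and put $\Kb\V=\Omb_0(\V)^{an}$. Let $X'\subset P$ be the complement of a hyperplane
containing no $P_\a$. Such charts cover $P$. If we discard the space attached to the
origin of the cone, then $\widehat\V_m$ becomes a quiver of the arrangement induced
in $X'$.

\begin{proposition}\label{pproj}
{\rm(i)} On every such chart, $\Omb_m(\V)\simeq\Om(\widehat\V_m)$.

{\rm(ii)} The complex $\Om_{\le m}(\V)$ is the complex of global sections of
$\Omb_m(\V)$ and calculates the hypercohomology of $\Omb_m(\V)^{an}$. Its graded
pieces for the codimension filtration are the spaces of $V_\a$-valued polynomial
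forms on $\X_\a$ of weight at most $m$. In particular, $\Om_{\le0}(\V)=C_+(\V)$.
\end{proposition}

\section{Quiver perverse sheaves}

In this section $\Ar$ is an arbitrary affine arrangement.

\subsection{Stalks and costalks}

\begin{proposition}\label{pstalk}
Let $x$ be a point of a stratum $X_\a$ of $P$.

{\rm(i)} The stalk of $\Kb\V$ at $x$ has the same Euler characteristic as $V_{\ge\a}$.

{\rm(ii)} If $S_{\ge\a}$ has no negative integer eigenvalue, then
$H^i(i_\a^*\Kb\V)_x\simeq H^i(V_{\ge\a},d)$.

{\rm(iii)} If $S_{\ge\a}$ has no positive integer eigenvalue, then
$H^i(i_\a^!\Kb\V)_x\simeq H_{2l(\a)-i}(V_{\ge\a},\partial)$.
\end{proposition}

If $S_{\ge\a}$ is invertible, both complexes on the right are acyclic.

\subsection{Cohomology with coefficients in a quiver sheaf}

\begin{theorem}\label{thmA}
Let $\V$ be any quiver of $\Ar$.

{\rm(i)} Let $m\ge0$ be an integer such that $S$ has no integer eigenvalue less
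than $-m$. Then the natural map
\[
H^k(\Om_{\le m}(\V))\longrightarrow H^k(X,\K\V)=H^{k-N}(X,\Q\V)
\]
is an isomorphism for all $k$. In particular, $C_+(\V)$ calculates these groups if
$S$ has no negative integer eigenvalue.

{\rm(ii)} The complex $\Kb\V[N]$ is a perverse sheaf on $P$ extending $\Q\V$, and
$H^k(C_+(\V))\simeq H^k(P,\Kb\V)$.
\end{theorem}

\subsection{Intersection cohomology}
Call $\W$ {\it normalized} if no finite residue has a negative integer eigenvalue
and no infinite residue has a positive integer eigenvalue. Any $\W$ becomes
normalized when a large integer is added to all $A^j$, $j\ne\infty$. Indeed, an
infinite residue is minus the sum of the $A^j$ over the hyperplanes not containing
the stratum. The local system does not change, up to isomorphism.

For a sequence $H_{j_1},\dots,H_{j_m}$ in $\Ar$, let $\W_s$ be obtained from $\W$ by
subtracting from each $A^j$ the number of occurrences of $j$ among $j_1,\dots,j_s$.
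Call the sequence {\it sufficient} if no finite residue of $\W_m$ has a positive
integer eigenvalue. Any sequence in which every hyperplane occurs often enough is
sufficient. Let $d_s$ be the operator $d$ of $\OS(\W_s)$.

Choose coordinates as in Section \ref{generic}. For an affine function $f$, define
diagonal operators ${\bf f}$ and ${\bf z}$ on the space of any quiver by
\[
{\bf f}|_{V_\a}=f(p_\a),\qquad{\bf z}|_{V_\a}=z_{l(\a)}(p_\a).
\]
Define operators of degree zero on $\OS\ot W$ by
\[
B_s=(s\,{\bf f}_{j_s}+d_s\,{\bf f}_{j_s}\partial)\,{\bf z}^{-1},\qquad
\Pi=B_m\cdots B_2B_1 .
\]

\begin{theorem}\label{thmB}
Let $\W$ be normalized and let the sequence be sufficient. Then $\FF\cap\Ker\Pi$ is
a subcomplex of the complex $(\FF,d)$ of flag forms of $\W$, and for all $k$
\[
IH^k(X,\LL)\ \simeq\ H^k\bigl(\FF/\FF\cap\Ker\Pi\bigr).
\]
The degree $k$ term of the quotient has dimension $\sum_{l(\a)=k}m_\a$, where $m_\a$
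is the multiplicity of the conormal bundle of $\X_\a$ in the characteristic cycle of
$IC(\LL)[N]$.
\end{theorem}

In rank one, applying the last statement to $\Ar_\a$ gives each $m_\a$ as the rank
of a matrix. The case of the empty sequence is the following.

\begin{corollary}
Suppose that no finite residue has a nonzero integer eigenvalue and no infinite
residue has a positive integer eigenvalue. Then $IH^k(X,\LL)\simeq H^k(\FF,d)$.
\end{corollary}

\subsection{The complex of flag forms}
From here to the end of Section 5, level zero quivers have rank one. They need not
be normalized. For exponents $a=(a_j)$ put
\[
\pp_a(\a)=\begin{cases}
l(\a)-2&\text{if }\operatorname{Re}a_\a>0,\\
l(\a)-1&\text{if }\operatorname{Re}a_\a=0\text{ and $\a$ is finite},\\
l(\a)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thmC}
For all complex exponents we have $\Kb\FF\simeq IC^{\pp_a}(\LL)$ and
\[
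H^k(\FF,d)\ \simeq\ I^{\pp_a}H^k(P,\LL).
\]
\end{theorem}

Call a finite stratum {\it resonant} if $a_\a\in\Z\setminus\{0\}$, and an infinite one
{\it resonant} if $a_\a\in\Z_{>0}$. For finite $\g$ let $r_\g=\dim\FF_\g$. This is the
rank of the Shapovalov form at $\g$. Put
\[
b_\a=\sum_\g(-1)^{l(\g)}(l(\a)-l(\g))\,r_\g\quad(\a\text{ finite}),\qquad
b_\a=\sum_\g(-1)^{l(\g)}r_\g\quad(\a\text{ infinite}),
\]
where both sums run over the finite $\g\ge\a$. These numbers depend only on the
exponents and the poset of strata.

\begin{theorem}\label{thmD}
{\rm(i)} The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $b_\a=0$ for every finite resonant $\a$;
\item[(b)] $\K\FF\simeq IC(\LL)$;
\item[(c)] for every finite $\a$, the cohomology of the complex of flag forms of
$\Ar_\a$ is isomorphic to the intersection cohomology of the local system defined by
$\Ar_\a$ and its exponents.
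\end{enumerate}

{\rm(ii)} We have $\Kb\FF\simeq Rj_{\infty*}IC(\LL)$ if and only if $b_\a=0$ for every
resonant $\a$. In this case $H^k(\FF,d)\simeq IH^k(X,\LL)$.

{\rm(iii)} In {\rm(a)} and in {\rm(ii)} it suffices to consider dense strata.
\end{theorem}

\subsection{Examples}\label{cross}
(i) {\it The cohomology of $\Q\V$ is not determined by the quiver.} Take four lines
$H_j$ through $0\in\C^2$. Let $(V,d)$ be an exact sequence $\C^2\to\C^4\to\C^2$, with
one coordinate of $\C^4$ for each line, such that the four lines
$\Ker A_{j,\ee}\subset V_\ee$ are distinct. Let $-\partial$ be a contracting homotopy
of square zero. This is a quiver with $S=-1$.

By Theorem \ref{thmA}, the space $H^0(X,\K\V)$ consists of the linear maps
$\varphi:\C^2\to V_\ee$ with $\nabla\varphi=0$. The image of $\nabla\varphi$ in $\gr_1$
vanishes if and only if $\varphi(H_j)\subset\Ker A_{j,\ee}$ for all $j$. In that case
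$\nabla\varphi$ is a constant $V_\ee$-valued one-form. Its contraction with the Euler
field is $(1+S)\varphi=0$, see Lemma \ref{leuler}, so $\nabla\varphi=0$. A nonzero such
$\varphi$ is invertible. Hence $H^0(X,\K\V)\ne0$ exactly when the two quadruples of
lines have the same cross-ratio.

\smallskip
(ii) {\it A dense resonant stratum can be harmless.} Take the hyperplanes $t_i=t_j$ in
$\C^4$. Impose $a_{12}+a_{13}+a_{23}=a_{12}+a_{14}+a_{24}=0$ and $\sum a_{ij}=1$, and let
the exponents be otherwise generic. The main diagonal is the only resonant stratum. It
is dense, but $b=3-2\cdot6+(3+1+1+2+2)=0$.

\smallskip
(iii) {\it A choice of exponents cannot replace Theorem \ref{thmB}.} Take the
hyperplanes $t_i=t_j$ in $\C^5$, with any $a_{ij}\in\frac13+\Z$. The ten triple
diagonals have integer residues and $b=-1$. The sum of these residues is
$3\sum a_{ij}\ne0$, so condition (a) always fails.

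\subsection{Application to discriminantal arrangements}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with lower nilpotent
subalgebra $\mathfrak n_-$. Let $L_1,\dots,L_n$ be irreducible modules with highest
weights $\Lambda_1,\dots,\Lambda_n$, and let $x_1,\dots,x_n\in\C$ be distinct. Let
$\nu_1,\dots,\nu_N$ be simple roots, with repetitions allowed, and let $\Sigma$ be the
group of permutations preserving this list. In $\C^N$ take the hyperplanes $t_i=t_j$ with
exponents $(\nu_i,\nu_j)/\kappa$ and $t_i=x_q$ with exponents $-(\nu_i,\Lambda_q)/\kappa$.
Put $\mu=\sum\Lambda_q-\sum\nu_i$.

By \cite[Corollary 6.13]{SV}, the complex $(\FF^{N-\bullet}\ot{\rm sgn})^\Sigma$ is the
weight $\mu$ part of the chain complex of $\mathfrak n_-$ with coefficients in
$L_1\ot\dots\ot L_n$. The group $\Sigma$ acts on $\Omb_0(\FF)$ compatibly with its action
on global sections. So Theorems \ref{thmC} and \ref{thmD} give the following extension of
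\cite[Corollary 6.10]{KV}, where $n=1$ and $|\kappa|\gg1$.

\begin{corollary}
For every $\kappa\ne0$ and every $k$,
\[
H_{N-k}(\mathfrak n_-,L_1\ot\dots\ot L_n)_\mu\simeq
\bigl(I^{\pp_a}H^k(P,\LL)\ot{\rm sgn}\bigr)^\Sigma .
\]
If $b_\a=0$ for all resonant dense strata, then $I^{\pp_a}H^k(P,\LL)$ may be replaced by
$IH^k(X,\LL)$. This holds, for instance, if the scalar products are rational and $\kappa$
is not.
\end{corollary}

\section{Proofs}

\subsection{Proof of Propositions \ref{pcone} and \ref{pspec}}
The operator $S$ commutes with $d$ and $\partial$. So \eqref{cone} gives
$\hat d^2=\hat\partial^2=0$ and $\hat d\hat\partial+\hat\partial\hat d=-m$. Since $S$
connects only parallel strata, the maps \eqref{cone} connect only adjacent strata of the
cone. Thus $\widehat\V_m$ is a quiver.

For infinite $\a$ we have $\widehat V_{\ge\a}=V'\oplus eV'$, where $V'$ is the sum of the
$V_\g$ over the finite $\g\ge\a$. Multiplication by $e$, with $e^2=0$, acts on this space,
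and $\hat\partial e+e\hat\partial=1$. The operator $\hat d$ depends on $m$ through the
summand $-me$. This proves Proposition \ref{pcone}.

Let $v$ be a homogeneous eigenvector of $S$ with eigenvalue $\mu\ne0$, of the least
possible degree. Then $\partial v=0$, and hence $dv\ne0$. We may assume that $v$ is
supported on one class of parallel strata. They have positive dimension, so their common
part at infinity is some $P_\a$. In $\V_{\ge\a}$ the vector $ev$ has top degree, and the
components of $dv$ are absent. Therefore
$S_{\ge\a}(ev)=\hat d\hat\partial(ev)=-eSv=-\mu\,ev$. This proves Proposition
\ref{pspec}(i).

The construction \eqref{cone} preserves inclusions, so in (ii) we may take $\V=\OS(\W)$.
Let $\hat e_j,\hat e_\infty$ generate the Orlik--Solomon algebra of the cone. This algebra
is $\pi^*\OS\oplus\hat e_\infty\pi^*\OS$, with both summands isomorphic to $\OS$, where
$\pi^*$ is the algebra map $e_j\mapsto\hat e_j-\hat e_\infty$; see \cite[Chapter 3]{OT}.
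Consider the bijection
\[
v\mapsto\pi^*v+\hat e_\infty\pi^*\partial v,\qquad ev\mapsto\hat e_\infty\pi^*v .
\]
It sends a nonzero monomial $e_I$ to $\hat e_I$, and $ee_I$ to $\hat e_\infty\hat e_I$. So
it respects the strata and takes $\hat\partial$ to the standard derivation. By
\eqref{cone} with $m=0$, it takes $\hat d$ to multiplication by
$\sum\pi^*e_j\ot A^j=\sum\hat e_j\ot A^j+\hat e_\infty\ot A^\infty$. In the local quiver at
$\a$ only the hyperplanes containing $X_\a$ remain. The Leibniz rule now gives
$S_{\ge\a}=1\ot A^\a$. \qed

\subsection{Proof of Proposition \ref{plog}}
Fix a constant volume form on $X$ and write it as $\hat\omega_\a\wedge\omega_\a$, where
$\hat\omega_\a$ is a product of $l=l(\a)$ differentials of functions from $F_\a$. For
$v\in V_\a$ put
\[
\lambda(v)=(-1)^{l(l-1)/2}\,\hat\omega_\a\ot(\omega_\a\ot v)\ \in\ \Om^l_X\ot E\V .
\]
This does not depend on the factorization. Let $\nabla$ also denote the de Rham
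differential of $E\V$. Let $\iota$ be contraction with the Euler field centered at any
point of $\X_\a$. We claim that
\begin{equation}\label{lam}
\nabla\lambda(v)=\lambda(dv),\qquad\iota\lambda(v)=\lambda(\partial v).
\end{equation}
Take coordinates centered at that point, with $\X_\a=\{y_1=\dots=y_l=0\}$. Only the
$\partial/\partial y_i$ with $i>l$ contribute to $\nabla\lambda(v)$. By \eqref{r1} they
replace $\hat\omega_\a$ by the forms $\dd f_\b\wedge\hat\omega_\a=(-1)^l\hat\omega_\b$. Only
the $y_i$ with $i\le l$ contribute to $\iota\lambda(v)$. By \eqref{r2} they replace
$\hat\omega_\a$ by the forms $\iota_{\xi_\g}\hat\omega_\a=(-1)^{l-1}\hat\omega_\g$. This
gives \eqref{lam}.

For $f\in F_\a$ we have $\dd f\wedge\lambda(v)=0$. Applying $\iota$, we get
$f\lambda(v)=\dd f\wedge\lambda(\partial v)$. So $\lambda$ extends to an $\Om_X$-linear map
$\Om(\V)\to\Om_X\ot E\V$.

Filter $E\V$ by giving degree $0$ to functions, degree $2$ to vector fields and degree
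$l(\a)$ to $\omega_\a\ot v$. The right sides of \eqref{r1} and \eqref{r2} have lower degree
than the left sides. By induction, each term of the filtration is spanned by the monomials
of (E1) of at most that degree. They are independent, so
\[
\gr E\V=\bigoplus_\a{\mathcal O}_{\X_\a}\ot{\rm Sym}(T_\ee/T_\a)\ot V_\a .
\]
Give $p$-forms degree $-2p$. Then $\nabla$ preserves the filtration. On the summand $\a$ it
induces the Koszul differential of the symbols of
$\partial/\partial y_1,\dots,\partial/\partial y_l$. The cohomology of this Koszul complex
is $\Om_{\X_\a}\wedge\hat\omega_\a\ot V_\a$. Hence the composition
\[
\bigoplus_{l(\a)=l}\Om^{p-l}_{\X_\a}\ot V_\a\longrightarrow\gr_l\Om^p(\V)
\stackrel{\lambda}{\longrightarrow}H^p\bigl(\gr_{l-2p}(\Om_X\ot E\V)\bigr)
\]
is bijective. The first map is surjective by \eqref{rel}, so both are bijective. This
proves (i) and shows that $\lambda$ is injective.

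By \eqref{lam}, the image of $\lambda$ is a subcomplex with the stated differential. This
differential is zero on the graded pieces, so $\lambda$ induces a quasi-isomorphism of the
graded complexes. The filtrations are bounded below and exhaustive, so $\lambda$ is a
quasi-isomorphism. The graded differentials are ${\mathcal O}_X$-linear, and the same
argument therefore applies after tensoring with ${\mathcal O}_X^{an}$. \qed

\begin{lemma}\label{leuler}
Suppose that all hyperplanes contain $0$. Then $\Gamma(X,\Om(\V))$ is the direct sum of its
subcomplexes $G_k(\V)$ of weight $k\ge0$, and $G_0(\V)=C_+(\V)$. Contraction $\iota$ with the
Euler field preserves $G_k(\V)$, and $\nabla\iota+\iota\nabla$ acts there by
$\omega v\mapsto\omega\,(k+S)v$. In particular, $G_k(\V)$ is acyclic if $k+S$ is invertible.
For $k>0$ its Euler characteristic is zero.
\end{lemma}

\begin{proof}
The relations \eqref{rel} are homogeneous of weight one. The statements on $\iota$ follow
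from \eqref{lam} and Cartan's formula. The last statement follows from Proposition
\ref{plog}(i), since the polynomial de Rham complex is exact in positive weight.
\end{proof}

\subsection{Proof of Proposition \ref{pproj}}
Let $t$ be an affine equation of $H_\infty$ in $X'$, and put $\theta=\dd t/t$. For finite
$\a$, the affine functions on $X'$ vanishing on $P_\a$ are the $g=tf$ with $f\in F_\a$, and
$\dd g=t(\dd f+f\theta)$. Put
\[
\phi(v)=t^{-m}(v+\theta\,\partial v),\qquad\phi(ev)=t^{-m}\theta v .
\]
For $v\in V^N$ we have $\theta v=0$ by degree, in accordance with the removal of $eV^N$. By
\eqref{cone},
\[
\nabla\phi=\phi\hat d,\qquad\phi(\hat\partial v)=t^{-m}\partial v,\qquad
\phi(\hat\partial(ev))=t^{-m}v .
\]
So $\phi$ transforms the defining relations of $\Om(\widehat\V_m)$ into
\begin{gather*}
\dd g\,(v+\theta\,\partial v)=0,\qquad g\,(v+\theta\,\partial v)=\dd g\,\partial v,\\
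\dd g\,\theta v=0,\qquad g\,\theta v=\dd g\,v,\qquad\dd t\,\theta v=0,\qquad t\,\theta v=\dd t\,v .
\end{gather*}
All of these follow from \eqref{rel}. Thus $\phi$ is a morphism of complexes from
$\Om(\widehat\V_m)$ onto $\Omb_m(\V)|_{X'}$.

Filter the source by the submodules generated by $V^i$ and $eV^i$, $i\le l$. In the $l$-th
graded piece, the vectors $v\in V_\a$ and $ev$ are killed by all $g$ and $\dd g$, and they
satisfy $\dd t\cdot ev=0$, $t\cdot ev=\dd t\cdot v$. These are defining relations for
logarithmic forms along $t=0$ on $P_\a\cap X'$. So the graded piece is a quotient of
$\bigoplus_{l(\a)=l}\Om_{P_\a}(\log H_\infty)\ot V_\a$, restricted to $X'$. The map from this
sum to $j_{\infty*}\gr_l\Om(\V)$ induced by $\phi$ is multiplication by $t^{-m}$, which is
injective. Hence $\phi$ is injective, which proves (i). Moreover,
\[
\gr_l\Omb_m(\V)=\bigoplus_{l(\a)=l}\Om_{P_\a}(\log H_\infty)(m)\ot V_\a .
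\]
The sheaf $\Om^p_{P_\a}(\log H_\infty)(m)$ is a sum of copies of ${\mathcal O}(m-p)$, and
$m-p\ge-\dim P_\a$. It has no higher cohomology. Its global sections are the polynomial
$p$-forms of weight at most $m$, and their products with $V_\a$ lift to $\Om_{\le m}(\V)$.
Together with GAGA this proves (ii). \qed

\subsection{Proof of Proposition \ref{pstalk}}\label{sstalk}
By Proposition \ref{pproj}(i) we may work in an affine chart. So let $\a$ be finite, and take
$x$ as the origin. By Proposition \ref{plog}(i), the map of $\Om_X$-modules
$\Om(\V_{\ge\a})\to\Om(\V)$ is bijective near $x$. Let $K$ be their common analytic stalk. It
carries the differential $\nabla$, and also the operators $\nabla_0$ and $\iota$ of
$\V_{\ge\a}$.

Let $K^{\ge k}$ be spanned by the products of $V_{\ge\a}$ with germs of forms whose Taylor
series begin in weight at least $k$. Then $K^{\ge k}/K^{\ge k+1}=G_k(\V_{\ge\a})$, and
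$\bigcap_kK^{\ge k}=0$ by Krull's theorem. If $\b\not\ge\a$, there is $f\in F_\b$ with
$f(x)\ne0$. So $v=f^{-1}\dd f\,\partial v$ lies in $K^{\ge1}$ for every $v\in V_\b$. It follows
that $\nabla-\nabla_0$ raises the filtration.

We claim that $L=\nabla\iota+\iota\nabla$ is bijective on $K^{\ge k}$ for large $k$. By Lemma
\ref{leuler} it is injective on the graded pieces, hence injective. To prove surjectivity,
note that $L(\omega v)={\rm Lie}(\omega)v+\omega Lv$, where ${\rm Lie}$ is the Lie derivative
along the Euler field. So $L$ lifts to an operator ${\rm Lie}+R$ on the free module
$\Om^{an}_{X,x}\ot V_{\ge\a}$, where $R$ is a matrix of germs of forms. Use the norms
\[
\Bigl\|\sum c_{I,J}z^I\dd z_J\Bigr\|_\rho=\sum\|c_{I,J}\|\rho^{|I|}.
\]
The norm of $R$ is bounded by one constant $c$ for all small $\rho$. In weights at least $k$
the norm of ${\rm Lie}^{-1}$ is at most $1/k$. For $k>c$ the series
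$\sum_n(-{\rm Lie}^{-1}R)^n{\rm Lie}^{-1}$ therefore inverts ${\rm Lie}+R$ in these weights.
This proves the claim.

Since $L$ is homotopic to zero, $K^{\ge k}$ is acyclic for large $k$. Thus $K$ is
quasi-isomorphic to $K/K^{\ge k}$, which has a finite filtration with quotients
$G_i(\V_{\ge\a})$. Lemma \ref{leuler} gives (i) and (ii). By (E2) and (E3), the space
$H^i(i_\a^!\K\V)_x$ is dual to $H^{2l(\a)-i}(\K(\tau\V))_x$. So (iii) is (ii) for $\tau\V$. \qed

\subsection{Proof of Theorem \ref{thmA}}
Part (ii) follows from Proposition \ref{pproj} and (E2).

Let $m$ first be large. Apply Proposition \ref{pstalk}(iii) to $\widehat\V_m$ on the charts $X'$.
By Proposition \ref{pcone}, we get $i_\a^!\Omb_m(\V)^{an}=0$ for all infinite $\a$. Hence
$\Omb_m(\V)^{an}\simeq Rj_{\infty*}\K\V$, and Proposition \ref{pproj}(ii) proves (i) for large $m$.

Now translate all hyperplanes to the origin, and add together the spaces of parallel strata.
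With the same $d$ and $\partial$, this gives a quiver $\V'$ of a central arrangement. Its
relations \eqref{rel} are the leading terms of those of $\V$. So there is a surjection of
complexes
\[
G_k(\V')\longrightarrow\Om_{\le k}(\V)/\Om_{\le k-1}(\V).
\]
The two sides have the same dimension by Propositions \ref{plog}(i) and \ref{pproj}(ii). By
Lemma \ref{leuler} the quotient is acyclic when $k+S$ is invertible. This proves (i). \qed

\smallskip
The same argument and the last statement of Lemma \ref{leuler} show that, for every quiver,
\begin{equation}\label{chi}
\chi(X,\K\V)=\sum_k(-1)^k\dim V^k .
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}
We present $IC(\LL)$ as the image of a morphism of quiver sheaves. We then calculate the effect
on this morphism of an exact functor with values in complexes.

\subsubsection{The exact functor}
Let $\K$ be constructible with respect to the strata of $X$, with $\K[N]$ perverse. Then
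\begin{equation}\label{basic}
H^i(Z_k,Z_{k-1};\K)=0\qquad\text{for }i\ne k .
\end{equation}
This is Beilinson's lemma \cite{Be}, and we recall the argument. By transversality,
$\K|_{Z_k}[k]$ is perverse. Restrict it to $Z_k\setminus Z_{k-1}$ and extend it to the closure
$\overline Z_k$, by zero across $\overline Z_{k-1}$ and by the full direct image across
$H_\infty$. The two operations preserve perversity, and they commute by transversality. So the
groups in \eqref{basic} are cohomology groups of the affine variety $Z_k$, and also compactly
supported cohomology groups of the affine variety $\overline Z_k\setminus\overline Z_{k-1}$.
Artin's vanishing theorem \cite[Section 4.1]{BBD} and its dual give \eqref{basic}.

Hence $\Phi^k(\K)=H^k(Z_k,Z_{k-1};\K)$ is an exact functor of the perverse sheaf $\K[N]$. The
connecting maps make $\Phi^\bullet(\K)$ a complex which calculates $H^\bullet(X,\K)$.

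Let $\V|_k$ be the quiver of $\Ar\cap Z_k$ formed by $V^0,\dots,V^k$. Restriction of forms gives a
surjection of complexes $\Om(\V)\to\Om(\V|_k)$. It respects \eqref{rel}, because the target
vanishes in degrees greater than $k$. It identifies $\K\V|_{Z_k}$ with $\K(\V|_k)$. Indeed, with
the origin at a point of $X_\a\cap Z_k$, write $X=Z_k\times C$ with $C\subset T_\a$. Then
$G_\bullet(\V_{\ge\a})$ is the tensor product of the corresponding complex on $Z_k$ with the
polynomial de Rham complex of $C$. So restriction is a quasi-isomorphism on the graded pieces of
Section \ref{sstalk}.

By Theorem \ref{thmA}, the complex $\Gamma(Z_k,\Om(\V|_k))$ calculates $H^\bullet(Z_k,\K\V)$.
Therefore $\Phi^k(\K\V)$ is the quotient of $\Gamma(Z_k,\Om^k(\V|_k))$ by the elements $\nabla\psi$,
where $\psi$ restricts to zero on $Z_{k-1}$. This applies in particular to $\psi$ divisible by $z_k$.
The differential of $\Phi^\bullet(\K\V)$ is induced by $\nabla$. Writing classes in brackets, define
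\[
u_s:V^k\to\Phi^k(\K\V),\qquad u_s(v)=[z_k^sv],\qquad s\ge0 .
\]
The maps $u_0$ form a morphism of complexes $C_+(\V)\to\Phi^\bullet(\K\V)$.

\subsubsection{Multiplication by an affine function}

\begin{lemma}\label{lshift}
{\rm(i)} For an affine function $f$, a vector $v\in V^k$ and $s\ge1$,
\[
s\,[z_k^{s-1}fv]=u_s\bigl((s\,{\bf f}+d\,{\bf f}\,\partial)\,{\bf z}^{-1}v\bigr).
\]

{\rm(ii)} If $m\ge0$ and $S$ has no integer eigenvalue less than $-m$, then $u_m$ is bijective.
\end{lemma}

\begin{proof}
Both statements are clear for $k=0$, so let $k\ge1$.

(i) Let $v\in V_\a$ and $c=z_k(p_\a)$. The function $g=f-f(p_\a)z_k/c$ on $Z_k$ vanishes at $p_\a$,
so $gv=\dd g\,\partial v$. For $\g\succ\a$, the line $\X_\g\cap Z_k$ passes through $p_\a$ and
$p_\g$, and $z_k(p_\g)=0$. On this line $\dd g=-f(p_\g)\,\dd z_k/c$. By \eqref{rel} we obtain
\[
c\,fv=z_k\,{\bf f}v-\dd z_k\,{\bf f}\partial v .
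\]
Multiply by $sz_k^{s-1}$. For $w={\bf f}\partial v$, the equality $[\nabla(z_k^sw)]=0$ reads
$[sz_k^{s-1}\dd z_k\,w]=-u_s(dw)$. This proves (i).

(ii) We first show that the images of the $u_s$ span $\Phi^k(\K\V)$. Let $w\in V_\g$ with
$l(\g)<k$. Choose a constant field $\xi$ tangent to $\X_\g\cap Z_k$ with $\xi(z_k)=1$. By the first
relation in \eqref{rel}, any multiple of $w$ of degree $k$ can be written as $h\,\dd z_k\,\eta\,w$.
Here $h$ is a polynomial and $\eta$ is a constant form with $\iota_\xi\eta=0$. Put
\[
\tilde h(z)=\int_0^{z_k}h(z-t\xi)\,\dd t .
\]
Then $\xi(\tilde h)=h$, so $\dd\tilde h\,\eta\,w=h\,\dd z_k\,\eta\,w$. Since $z_k$ divides $\tilde h$,
we get
\begin{equation}\label{red}
[h\,\dd z_k\,\eta\,w]=\pm[\tilde h\,\eta\,dw].
\end{equation}
By repeated use of \eqref{red}, the classes $[hv]$ with $v\in V^k$ span $\Phi^k(\K\V)$.

Note that the degree of $\tilde h$ in the variables $z_1,\dots,z_{k-1}$ is at most that of $h$. For
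$i<k$ and $v\in V_\a\subset V^k$ we have
\[
z_ihv=z_i(p_\a)\,hv+h\,\dd z_i\,\partial v .
\]
On each component of $\partial v$ the form $\dd z_i$ acts as a constant multiple of $\dd z_k$. So
\eqref{red} expresses $[z_ihv]$ through classes $[h'v']$, $v'\in V^k$, where the degree of $h'$ in
$z_1,\dots,z_{k-1}$ is at most that of $h$. By induction on this degree, the images of the $u_s$ span
$\Phi^k(\K\V)$.

Taking $f=1$ in (i), we get $s\,u_{s-1}=u_s(s+d\partial){\bf z}^{-1}$. So the images increase with $s$.
If $d\partial v=\mu v$ with $\mu\ne0$, then $dv=0$ and $Sv=\mu v$. Hence $s+d\partial$ is invertible for
$s>m$, and the images are constant for $s\ge m$. Thus $u_m$ is surjective. Finally,
$\dim\Phi^k(\K\V)=\dim V^k$ by \eqref{basic} and by \eqref{chi}, applied to $\V|_k$ and $\V|_{k-1}$.
\end{proof}

\subsubsection{The morphism and its image}
The $\Om_X$-module $\Om(\OS(\W_s))$ does not depend on $s$, since \eqref{rel} involves only $\partial$.
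In this module
\begin{equation}\label{fe}
f_j\,(e_jv)=\dd f_j\,v .
\end{equation}
Indeed, let $v\in\OS_\a\ot W$. If $f_j$ is constant on $\X_\a$, both sides vanish. Otherwise \eqref{rel}
gives $f_j(e_jv)=\dd f_j\,(v-e_j\partial v)=\dd f_j\,v$.

By \eqref{fe}, multiplication by $f_{j_s}$ is a morphism of complexes
$\Om(\OS(\W_{s-1}))\to\Om(\OS(\W_s))$. Composing these maps with the inclusion of the flag forms, we get a
morphism
\[
\sigma:\K\FF(\W)\longrightarrow\K\OS(\W_m),
\]
which is an isomorphism on $U$.

Let $\a\ne\ee$ be finite, and apply Propositions \ref{pspec}(ii) and \ref{pstalk}. Since $\W$ is normalized,
\eqref{flag} gives $H^{l(\a)}(i_\a^*\K\FF)=0$. So the perverse sheaf $\K\FF[N]$ has no nonzero quotient
supported on $X\setminus U$. Since the sequence is sufficient and $(\OS(\W_m)_{\ge\a},\partial)$ is acyclic, we
have $i_\a^!\K\OS(\W_m)=0$. So the target of $\sigma[N]$ has no nonzero subobject supported on $X\setminus U$.
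Therefore the image of $\sigma[N]$ is $IC(\LL)[N]$. By exactness, $\Phi^\bullet(IC(\LL))$ is the image of
$\Phi^\bullet(\sigma)$.

The integer eigenvalues of the infinite residues are at most $0$ for $\W$, and hence at most $m$ for $\W_m$. By
Proposition \ref{pspec} and Lemma \ref{lshift}(ii), the map $u_0$ is bijective for $\FF(\W)$ and the map $u_m$ is
bijective for $\OS(\W_m)$. By Lemma \ref{lshift}(i), applied to $\OS(\W_s)$, multiplication by $f_{j_s}$ sends
$u_{s-1}(v)$ to $u_s(B_sv)/s$. Consequently
\[
\Phi^\bullet(\sigma)\,u_0=\frac1{m!}\,u_m\,\Pi|_{\FF}.
\]
Since $u_0$ is an isomorphism of complexes, $\FF\cap\Ker\Pi$ is a subcomplex, and the quotient by it is
$\Phi^\bullet(IC(\LL))$. This proves the first statement.

The closures $\X_\a$ are smooth. By Kashiwara's index formula \cite{K}, the Euler characteristic of the stalk of
$IC(\LL)$ at $x$ is therefore $\sum_{\X_\a\ni x}(-1)^{l(\a)}m_\a$. Hence
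$\chi(Z_k,IC(\LL))=\sum_{l(\a)\le k}(-1)^{l(\a)}m_\a$, and the second statement follows from \eqref{basic}. \qed

\subsection{Proof of Theorem \ref{thmC}}\label{sC}
Put $\K=\Kb\FF$. Let $\a\ne\ee$ and $l=l(\a)$. By Proposition \ref{pspec}(ii), the only eigenvalue of $S_{\ge\a}$ is
$a_\a$. We have the following facts.
\begin{enumerate}
\item If $a_\a\notin\Z_{\le0}$, then $i_\a^*\K=0$.
\item If $a_\a\notin\Z_{\ge0}$, or if $\a$ is infinite and $a_\a=0$, then $i_\a^!\K=0$.
\item In all cases $H^i(i_\a^*\K)=0$ for $i>l$, and $H^i(i_\a^!\K)=0$ for $i<l$.
\item If $\a$ is finite and $a_\a=0$, then $H^l(i_\a^*\K)=H^l(i_\a^!\K)=0$.
\end{enumerate}
Facts (1) and (2) follow from Propositions \ref{pstalk} and \ref{pcone}. Fact (3) is the perversity of $\K[N]$. In (4),
by Proposition \ref{pstalk}, the two groups are the cokernel of $d$ and the kernel of $\partial$ at $\FF_\a$, and both are zero.

If $\operatorname{Re}a_\a>0$, the conditions \eqref{ax} for $\pp_a$ follow from (1) and (3). If $\pp_a(\a)=l$, they follow
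from (2) and (3). If $\pp_a(\a)=l-1$, they follow from (3) and (4) when $a_\a=0$, and from (1) and (2) otherwise. Thus
$\K\simeq IC^{\pp_a}(\LL)$. Now apply Theorem \ref{thmA}(ii). \qed

\subsection{Proof of Theorem \ref{thmD}}
Call a finite stratum $\a\ne\ee$ {\it good} if $H^l(i_\a^*\K)=H^l(i_\a^!\K)=0$, and an infinite one {\it good} if
$i_\a^!\K=0$. Then (b) says that all finite strata are good, and the isomorphism in (ii) says that all strata are good. By
Section \ref{sC}, non-resonant strata are good.

Take a small transversal slice to $X_\a$ at a point $x$. Let $M^i$ be the cohomology of the punctured slice with coefficients
in $\K$. There is an exact sequence
\begin{equation}\label{link}
\cdots\to H^i(i_\a^!\K)_x\to H^i(i_\a^*\K)_x\to M^i\to H^{i+1}(i_\a^!\K)_x\to\cdots
\end{equation}

\begin{lemma}\label{llink}
Let $\a$ be resonant, and let all strata $\g>\a$, $\g\ne\ee$, be good. Then $M^{l-1}$ and $M^l$ have dimension $|b_\a|$, and
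all other $M^i$ vanish.
\end{lemma}

\begin{proof}
Since $a_\a\in\Z$, the restriction of $\LL$ to the slice descends to a rank one local system on the complement of the
projectivized arrangement in $\PP^{l-1}$. If $\a$ is finite, let $\J$ be its intersection complex. If $\a$ is infinite, take its
intersection complex on the affine space complementary to the hyperplane given by $H_\infty$, and let $\J$ be the full direct
image of this complex in $\PP^{l-1}$. By assumption, $\K$ is the pullback of $\J$ on the punctured slice. Writing
$H^i=H^i(\PP^{l-1},\J)$, we get the Gysin sequence
\[
\cdots\to H^{i-2}\to H^i\to M^i\to H^{i-1}\to H^{i+1}\to\cdots
\]

If $a_\a>0$, then $M^i=0$ for $i<l-1$, by (1), (3) and \eqref{link}. So $H^{i-2}\to H^i$ is surjective for $i<l-1$, and $H^i=0$
in this range. If $a_\a<0$, then $M^i=0$ for $i>l$, by (2) and (3). So $H^i\to H^{i+2}$ is injective for $i>l-1$, and $H^i=0$ in
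this range.

For finite $\a$ the perverse sheaf $\J[l-1]$ is simple. The hard Lefschetz theorem for semisimple perverse sheaves on a projective
variety \cite{Sa,Mo} gives $H^{l-1-i}\simeq H^{l-1+i}$. For infinite $\a$ we have $a_\a>0$, and Artin's theorem gives $H^i=0$ for
$i>l-1$. In all cases, therefore, $H^i=0$ for $i\ne l-1$.

It remains to find $\chi(\PP^{l-1},\J)$. A stratum $\g>\a$ defines a projective subspace of $\PP^{l-1}$ with Euler characteristic
$l-l(\g)$. Put
\[
q_\a(t)=\sum_i(-1)^i\dim(\FF_{\ge\a})^i\;t^{l-i}.
\]
Integrating Proposition \ref{pstalk}(i) over $\PP^{l-1}$, we get $\chi(\PP^{l-1},\J)=q_\a'(1)$. For finite $\a$ this is $b_\a$ by
definition. For infinite $\a$, each finite $\g\ge\a$ contributes $\FF_\g\oplus e\FF_\g$, so
\[
q_\a(t)=(t-1)\sum_\g(-1)^{l(\g)}r_\g\,t^{l-1-l(\g)},
\]
and again $q_\a'(1)=b_\a$. The Gysin sequence now proves the lemma.
\end{proof}

In the situation of the lemma, one of $i_\a^*\K$ and $i_\a^!\K$ vanishes. If $b_\a=0$, then by \eqref{link} both vanish, and $\a$ is
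good. Let $b_\a\ne0$. If $a_\a>0$, then $H^l(i_\a^!\K)_x=M^{l-1}\ne0$. If $a_\a<0$, then $H^l(i_\a^*\K)_x=M^l\ne0$. So $\a$ is not good.
Induction on the codimension proves (ii) and the equivalence of (a) and (b).

The arrangement $\Ar_\a$ is central, so its intersection cohomology is the stalk of $IC(\LL)$ at $x\in X_\a$. Assume (a) and (b). For
non-resonant $\a$, condition (c) is Proposition \ref{pstalk}(ii). For resonant $\a$ the stalk vanishes, as we have just seen, and
$\FF_{\ge\a}$ is acyclic because $a_\a\ne0$. Conversely, suppose that (a) fails at $\a$, with $l(\a)$ minimal. Then the stalk of $IC(\LL)$
has cohomology $M^{l-1}\ne0$ in degree $l-1$, while $\FF_{\ge\a}$ is acyclic. So (c) fails. This proves (i).

Finally, let $\a$ be resonant with $b_\a\ne0$. Decompose the arrangement of hyperplanes containing $X_\a$ into irreducible factors. They
correspond to dense strata $\a_1,\dots,\a_r$, and $a_\a=\sum a_{\a_i}$. The flag forms of a product are the tensor products of flag forms, so
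$q_\a=\prod q_{\a_i}$. Also $q_\g(1)=0$ unless $\g$ is finite and $a_\g=0$. Thus $q_\a$ has a simple zero at $1$. So one factor, say
$q_{\a_1}$, has a simple zero at $1$, and the other $\a_i$ are finite with zero residue. Then $b_{\a_1}\ne0$, $a_{\a_1}=a_\a$, and $\a_1$ is
finite if and only if $\a$ is. Hence $\a_1$ is a resonant dense stratum violating the same condition. This proves (iii). \qed

\end{document}
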